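\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\allowdisplaybreaks

\title{The flatness problem for reciprocal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{abstract}
We determine, as the value of an extremal problem for stationary processes, the limit of the least normalized $L^q$ norm, $2<q\le\infty$, of the sums
\[
\sum_{1\le k\le n}\cos(2\pi k\theta+\phi_k).
\]
The limit is unchanged if the phases are restricted to $0$ and $\pi$. It follows that reciprocal polynomials with $N$ coefficients $\pm1$ can have maximum modulus below $1.335\sqrt N$, which is less than the $\sqrt{2N}$ supplied by ultraflat polynomials. We also improve the lower bound of Fredman, Saffari, and Smith for the $L^4$ norm. The construction uses the van der Corput transform of sums with logarithmic phases.
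\end{abstract}

\maketitle

\section{Introduction}

Our subject is the size on the unit circle of the polynomials
\begin{equation}\label{eq:class}
P(z)=\sum_{k=0}^{N-1}a_kz^k,\qquad |a_k|=1,\qquad a_{N-1-k}=\overline{a_k}.
\end{equation}
These are the conjugate reciprocal unimodular polynomials of length $N$, and we denote the set of them by $\mathcal C_N$. Those with $a_k=\pm1$, the reciprocal Littlewood polynomials, form a subset $\mathcal R_N$. On the circle, such a polynomial is a real cosine sum times a factor of modulus $1$. Since $\|P\|_2=\sqrt N$, the quantities
\[
c_q(N)=\min_{P\in\mathcal C_N}\frac{\|P\|_q}{\sqrt N},\qquad
r_q(N)=\min_{P\in\mathcal R_N}\frac{\|P\|_q}{\sqrt N}\qquad(2<q\le\infty)
\]
satisfy $1\le c_q(N)\le r_q(N)$. We ask how they behave as $N\to\infty$.

Without the symmetry in \eqref{eq:class}, the corresponding minima tend to $1$. Kahane \cite{kahane} constructed unimodular polynomials that are \emph{ultraflat}, meaning that $|P(z)|=(1+o(1))\sqrt N$ uniformly on the circle. Bombieri and Bourgain \cite{bb} improved his error term, and OpenAI \cite{openai1,openai2} recently showed that the coefficients can be taken to be $\pm1$.

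With the symmetry, the answer is different. Erd\H os \cite{erdos} proved that the maximum of a real trigonometric polynomial of this kind exceeds its $L^2$ norm by a fixed factor, and Littlewood \cite{littlewood} studied the same phenomenon for integral means. The best lower bounds known to us are the following.

\begin{thm}[Erd\'elyi \cite{erdelyi}]\label{thm:erdelyi}
There is an absolute constant $\epsilon>0$ such that $c_\infty(N)\ge(1+\epsilon)\sqrt{4/3}$ for all large $N$.
\end{thm}

\begin{thm}[Fredman, Saffari, and Smith \cite{fss}]\label{thm:fss}
We have $\liminf c_4(N)^4\ge\gamma_0$, where $\gamma_0\approx1.1048$.
\end{thm}

In the other direction, one can follow the coefficients of an ultraflat polynomial by their conjugates in reverse order. The resulting cosine sum looks locally like a sine wave of constant amplitude, and one obtains
\begin{equation}\label{eq:sine}
r_\infty(N)\le\sqrt2+o(1),\qquad r_4(N)^4\le\tfrac32+o(1).
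\end{equation}
In signal processing, $c_\infty(N)$ is essentially the least crest factor of a multitone signal with a flat spectrum \cite{boyd}. Numerical optimization has found values slightly below $\sqrt2$ for particular numbers of tones \cite{gspk}. As far as we know, however, neither constant in \eqref{eq:sine} has been lowered for large $N$, even with complex coefficients, and it has not been shown that $c_q(N)$ or $r_q(N)$ converges.

Our main theorem, stated in Section \ref{sec:details}, shows that $c_q(N)$ and $r_q(N)$ converge to the same limit and identifies this limit. Thus nothing is gained asymptotically by using complex coefficients in place of signs. Together with estimates for the limit, this gives the following results.

\begin{cor}\label{cor:sup}
The sequences $c_\infty(N)$ and $r_\infty(N)$ have a common limit $\kappa_\infty$, and
\[
1.172<\kappa_\infty<1.335.
\]
\end{cor}

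The upper bound improves \eqref{eq:sine}. The lower bound shows that one may take $\epsilon=0.014$ in Theorem \ref{thm:erdelyi}.

The \emph{merit factor} of the sequence $(a_k)$ is $N^2/(\|P\|_4^4-N^2)$. For symmetric sequences of signs, \eqref{eq:sine} and Theorem \ref{thm:fss} place the largest merit factor asymptotically between $2$ and $9.55$. We improve both numbers.

\begin{cor}\label{cor:merit}
The sequences $c_4(N)$ and $r_4(N)$ have a common limit $\kappa_4$, and
\[
1.1473<\kappa_4^4<1.38.
\]
Consequently, the largest merit factor of a symmetric sequence of $N$ signs converges to a limit between $2.63$ and $6.79$.
\end{cor}

We do not obtain closed forms for these limits, nor a rate of convergence.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:heuristics} describes the construction informally. In Section \ref{sec:details} we state the theorems and deduce the corollaries. Section \ref{sec:lemmas} contains the results that we quote and the tools that we build from them. The three theorems are then proved in turn.

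\section{Notation}\label{sec:notation}

We write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$, and we use $O(\cdot)$, $o(\cdot)$, and $\ll$ in the usual way. Tori and finite groups carry their Haar probability measures. On the line, $\widehat k(t)=\int k(s)e(-st)\,ds$.

A vector in $\Z^d$ is \emph{primitive} if its coordinates have greatest common divisor $1$. Let $v\in\Z^d$ and let $j$ be a positive integer. A trigonometric polynomial on $\T^d$ has \emph{weight $j$ with respect to $v$} if each of its frequencies $a$ is primitive and satisfies $a\cdot v=j$. If $v$ is not mentioned, it is $\one=(1,\dots,1)$. Two distinct primitive vectors having positive inner product with $v$ are never parallel.

A \emph{process} is a real, strictly stationary random function $f$ on $\R$ with continuous paths and $\E f(0)^2<\infty$. We write $\|f\|_q$ for the $L^q$ norm of the random variable $f(0)$. The \emph{spectral measure} of $f$ is the even measure $\sigma$ with $\E f(0)f(s)=\int e(st)\,d\sigma(t)$. For integrable $k$ it satisfies
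\begin{equation}\label{eq:spectral}
\E\left|\int k(s)f(s)\,ds\right|^2=\int|\widehat k|^2\,d\sigma.
\end{equation}
For a random trigonometric polynomial $G(z)$, the norm $\|G\|_q$ is taken over both the probability space and $z\in[0,1]$. For $E\subset\R$ we put $\pm E=E\cup(-E)$.

\section{Heuristics for the construction and its new ingredients}\label{sec:heuristics}

Near a random point of the circle, and on the scale $1/N$, a polynomial in $\mathcal C_N$ looks like a process whose spectral measure is uniform on an interval. We want to show that every such process can be imitated by a cosine sum with coefficients $\pm1$. This imposes nonlinear conditions on a sequence and on its Fourier transform at once.

We build the coefficients from finitely many waves $e(\lambda T\log t)$, where $t=k/T$. The van der Corput transform turns such a wave into a multiple of $e(-\lambda T\log\xi)$, where the frequency $\xi$ is determined by $t\xi=\lambda$. The new phase is again linear in $\lambda$, so every additive relation among the numbers $\lambda$ survives. The transform also contributes a factor
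\[
e\big(T\lambda(\log\lambda-1)-\tfrac18\big).
\]
For suitable $\lambda$, Kronecker's theorem lets us give these factors any arguments we wish by choosing $T$. In effect, the Fourier transform becomes a unimodular Fourier multiplier of our choice on an auxiliary torus. Prikhod'ko \cite{prikhodko} used recurrence in a similar way to control phases of the form $Tj\log j$, in his construction of flat exponential sums with real frequencies.

A unimodular multiplier cannot change the moduli of Fourier coefficients, and it cannot move one frequency to another. The main new step, Proposition \ref{prop:match}, removes both restrictions. It replaces two systems of trigonometric polynomials by systems that obey nearly the same bounds and differ only by such a multiplier. After that, only second moments need to be matched.

Two matters remain. Frequencies $\xi$ that agree modulo $1$ must not interfere, and the coefficients must finally be rounded to signs. For both we quote results from \cite{openai1}.

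\section{Details of the theorems}\label{sec:details}

\subsection{Flat processes and the constants $\kappa_q$}

Call a process \emph{flat} if its spectral measure is $\frac12\,dt$ on $[-1,1]$, that is, if
\[
\E f(0)f(s)=\frac{\sin2\pi s}{2\pi s}.
\]
For $2<q\le\infty$, define
\[
\kappa_q=\inf\{\|f\|_q: f\text{ is a flat process}\}.
\]
The constraint is linear in the law of $f$, so different waveforms can be mixed freely. For example, $\sqrt2\sin2\pi(\omega s+U)$ is flat when $\omega$ and $U$ are independent and uniform on $[0,1]$. This process corresponds to the constants in \eqref{eq:sine}.

\subsection{The theorems, and the proofs of the corollaries}

\begin{thm}\label{thm:main}
For every $2<q\le\infty$,
\[
\lim_{N\to\infty}c_q(N)=\lim_{N\to\infty}r_q(N)=\kappa_q.
\]
\end{thm}

\begin{thm}\label{thm:upper}
We have $\kappa_\infty^2\le983/552$ and $\kappa_4^4<1.38$.
\end{thm}

\begin{thm}\label{thm:lower}
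We have $\kappa_\infty^2>1.3738$ and $\kappa_4^4>1.1473$.
\end{thm}

Corollary \ref{cor:sup} follows because $1.172^2<1.3738$ and $983/552<1.335^2$. For Corollary \ref{cor:merit}, note that the largest merit factor in $\mathcal R_N$ is $1/(r_4(N)^4-1)$.

\section{Lemmas and propositions needed for the construction}\label{sec:lemmas}

We begin with three quoted results.

\begin{lem}[Kahane \cite{kahane}; see also \cite{bb}]\label{lem:kahane}
There are polynomials $Q_n$ of degree $n-1$, with all coefficients of modulus $1$, such that $|Q_n(z)|=(1+o(1))\sqrt n$ uniformly on $|z|=1$ as $n\to\infty$.
\end{lem}

\begin{lem}[Sections 3 and 4 of \cite{openai1}]\label{lem:openai}
\leavevmode
\begin{enumerate}
\item For every $\epsilon>0$ there are $m\ge1$, $r\ge2$, pairwise non-parallel vectors $a_1,\dots,a_r\in\Z^m\setminus\{0\}$, a vector $v\in\R^m$, and a real trigonometric polynomial $F$ with frequencies among the $\pm a_i$, such that the numbers $w_i=|a_i\cdot v|$ are positive and
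\[
\|F\|_\infty\le1,\quad\|F\|_2\ge1-\epsilon,\quad2\sum w_i<1,\quad|\widehat F(a_i)|\le(1+\epsilon)\sqrt{w_i}.
\]
\item Let $r\ge2$, let $a_1,\dots,a_r\in\Z^m\setminus\{0\}$ be pairwise non-parallel, and let $w_i>0$ satisfy $2\sum w_i<1$. Then there are $n\ge1$ and $\theta_1,\dots,\theta_n\in\R^m$ such that the $2rn$ closed intervals with centers $\pm a_i\cdot\theta_h$ and lengths $w_i/n$ are pairwise disjoint modulo $1$.
\end{enumerate}
\end{lem}

\begin{lem}[Section 2 of \cite{openai1}]\label{lem:round}
Let $x_1,\dots,x_n\in[-1,1]$ and $\mu=\frac12\sum(1-|x_k|)$. There are signs $\varepsilon_k$ such that
\[
\max_\theta\left|\sum_k(\varepsilon_k-x_k)e(k\theta)\right|\ll1+\sqrt{\mu\log(80n/\mu)},
\]
with an absolute implied constant. The square root is read as $0$ if $\mu=0$.
\end{lem}

We use Lemma \ref{lem:openai} only through the following consequence.

\begin{prop}\label{prop:X}
For every $\epsilon>0$ there are a process $X$ and a finite union $E\subset(0,\infty)$ of compact intervals such that $\|X\|_\infty\le1$, $\|X\|_2^2\ge1-\epsilon$, the set $\pm E$ maps injectively to $\T$, and $X$ has a spectral density bounded by $1_{\pm E}$.
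\end{prop}

\begin{proof}
Apply Lemma \ref{lem:openai} with $\epsilon/4$ in place of $\epsilon$. Let $x\in\T^m$, $h\in\{1,\dots,n\}$, and $u\in[-\frac12,\frac12]$ be independent and uniform. Put $\omega=\theta_h+uv/n$ and $X(s)=F(x+s\omega)/(1+\epsilon/4)$. The spectral measure of $X$ is the sum, over the frequencies $a$ of $F$, of the law of $a\cdot\omega$ multiplied by $|\widehat F(a)|^2/(1+\epsilon/4)^2$. For $a=\pm a_i$ this law is uniform on a union of intervals of total length $w_i$, so its contribution has density at most $1$. All the intervals are disjoint modulo $1$. None contains $0$, since it would then meet its own reflection.
\end{proof}

Next we pass from processes to random trigonometric polynomials.

\begin{lem}\label{lem:period}
For every $0<\epsilon<1$ there is $\Lambda>0$ with the following property. Let $g$ be a process with spectral density at most $\beta1_{\pm D}$, where $D\subset[0,\infty)$ is compact. Let $S>0$ and $\alpha\in\{0,\frac12\}$. Then there is a random real trigonometric polynomial $G(z)=\sum_{j\in\Z+\alpha}c_je(jz)$ such that
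\[
\|G\|_q\le\|g\|_q\quad(2\le q\le\infty),\qquad\|G\|_2^2\ge(1-\epsilon)\|g\|_2^2,\qquad\E|c_j|^2\le\beta/S,
\]
and $c_j=0$ unless $|j|/S$ is within $\Lambda/S$ of $D$.
\end{lem}

\begin{proof}
Let $w=1_{[0,1]}*\varphi$, where $\varphi\ge0$ is a Schwartz function of integral $1$ whose Fourier transform is supported in $[-\Lambda,\Lambda]$. For large $\Lambda$ we can arrange that $\int_0^1(2w-1)\ge\sqrt{1-\epsilon}$. Note that $w\ge0$, $\sum_{m\in\Z}w(z+m)=1$, and $\int w^2\le1$. Put
\[
G(z)=\sum_{m\in\Z}e(\alpha m)\,w(z+m)\,g(S(z+m)).
\]
For each $z$, the triangle inequality bounds the $L^q$ norm of $G(z)$ above by $\|g\|_q$, and its $L^2$ norm below by $(2w(z)-1)\|g\|_2$. This gives the first two inequalities. The coefficients are $c_j=\int w(z)g(Sz)e(-jz)\,dz$, so \eqref{eq:spectral} gives $\E|c_j|^2=\int|\widehat w(j-St)|^2\,d\sigma(t)$. The other claims follow.
\end{proof}

\begin{prop}\label{prop:Y}
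Let $f$ be a flat process and $0<\epsilon<1/4$. There are a process $Y$ and a compact interval $D\subset(0,1)$ such that $\|Y\|_q\le\|f\|_q$ for all $q\ge2$, $\|Y\|_2^2\ge1-4\epsilon$, and $Y$ has a spectral density bounded by $\frac121_{\pm D}$.
\end{prop}

\begin{proof}
Put $S_0=\Lambda/\epsilon$ and $R=\exp(2/\epsilon)$. Choose $S$ independently of $f$, with density $1/(S\log R)$ on $[S_0,RS_0]$. Let $G$ be the polynomial built from $f$ in Lemma \ref{lem:period} with this $S$ and with $\alpha=\frac12$. Put $Y_0(s)=G(U+s/S)$, where $U$ is independent and uniform on $[0,2]$.

The spectral measure of $Y_0$ is the expectation of $\sum_j|c_j|^2\delta_{j/S}$. It is supported on $1/(2RS_0)\le|t|\le1+\epsilon$. The change of variables $t=j/S$ shows that its density at $t>0$ is at most
\[
\frac1{2\log R}\sum_{\substack{j\in\Z+1/2\\tS_0\le j\le tRS_0}}\frac1j\le\frac{2+\log R}{2\log R}=\frac{1+\epsilon}2.
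\]
Now take $Y(s)=Y_0(s/(1+2\epsilon))/\sqrt{(1+\epsilon)(1+2\epsilon)}$.
\end{proof}

The next lemma makes all frequencies primitive. It is a measure-valued form of the recursion used in \cite[Section 4]{openai1} to build a polynomial with values near $\pm1$.

\begin{lem}\label{lem:primitive}
Let $\Omega$ be a finite probability space, and let $\mu$ be the product measure on $\T\times\Omega$. For every $d$ there are probability measures $\mu_x$ on $\T\times\Omega$, indexed by $x\in\T^d$ and with average $\mu$, which have the following property. If $u(z,\omega)=c(\omega)e(jz)$ with $j\ge1$, then
\[
u^{(d)}(x)=\int u\,d\mu_x
\]
is a trigonometric polynomial of weight $j$, and $\|u^{(d)}\|_2\to\|u\|_2$ as $d\to\infty$.
\end{lem}

\begin{proof}
Let $\psi_1,\psi_2,\dots$ run through the functions $1_{\{\omega_0\}}(\omega)e(z)$, $\omega_0\in\Omega$, with each occurring infinitely often. Starting from $\mu_0=\mu$, define
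\[
d\mu_l=\Big(1+\tfrac12\re\big[e(-x_l)\big(\psi_l-\mu_{l-1}(\psi_l)\big)\big]\Big)\,d\mu_{l-1},
\]
and take $\mu_x=\mu_d$. Each $\mu_l$ is a probability measure, and its average over $x_l$ is $\mu_{l-1}$. Writing $C(u,\psi)=\mu_{l-1}(u\overline\psi)-\mu_{l-1}(u)\mu_{l-1}(\overline\psi)$, we have
\begin{equation}\label{eq:mart}
\mu_l(u)=\mu_{l-1}(u)+\tfrac14e(x_l)C(u,\psi_l)+\tfrac14e(-x_l)C(u,\overline{\psi_l}).
\end{equation}
Since $\mu_0(u)=0$, every frequency of $u^{(d)}$ has last nonzero coordinate $\pm1$, and so is primitive. By induction, replacing $x$ by $x+s\one$ translates $\mu_x$ by $s$. Hence $u^{(d)}$ has weight $j$.

Put $V_l(u)=\int\Var_{\mu_l}(u)\,dx=\|u\|_2^2-\|u^{(l)}\|_2^2$. The three terms in \eqref{eq:mart} are orthogonal, so $V_l(u)$ is non-increasing in $l$, and
\[
V_l(\psi_l)\le V_{l-1}(\psi_l)-\tfrac1{16}V_{l-1}(\psi_l)^2.
\]
Thus $V_l(\psi)\to0$ for each $\psi$ in our list. Finally, $u$ is a linear combination of the powers $\psi^j$, and $\Var(\psi^j)\le j^2\Var(\psi)$ because $|\psi|\le1$. So $V_l(u)\to0$.
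\end{proof}

We come to the main step. Translations in a direction orthogonal to a single frequency are used in \cite[Section 4]{openai1} to adjust the sizes of coefficients. We use a finite field version of this device twice, first to equalize the coefficients and then to erase the additive relations among the frequencies.

\begin{prop}\label{prop:match}
Let $\mathcal V$ be a finite set, with a positive integer $j(\nu)$ attached to each $\nu\in\mathcal V$. Let $(A_\nu)$ and $(B_\nu)$ be families of trigonometric polynomials on $\T^d$ such that $A_\nu$ and $B_\nu$ have weight $j(\nu)$ and $L^2$ norm $1$. Assume that no two members of the same family share a frequency.

Then, for any $2<q\le\infty$ and $\eta>0$, there are $d'\ge1$, $v_0\in\Z^{d'}$, and trigonometric polynomials $\widetilde A_\nu,\widetilde B_\nu$ on $\T^{d'}$, of weight $j(\nu)$ with respect to $v_0$, with the following properties.
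\begin{enumerate}
\item There is a function $\tau$ of modulus $1$ on $\Z^{d'}$ such that, for all $\nu$ and $a$, the coefficient of $\widetilde B_\nu$ at $a$ is $\tau(a)$ times that of $\widetilde A_\nu$.
\item We have $\|\widetilde A_\nu\|_2^2\ge1-\eta$.
\item For all real numbers $s_\nu$,
\begin{align*}
\Big\|\re\sum s_\nu\widetilde A_\nu\Big\|_\infty&\le\Big\|\re\sum s_\nu A_\nu\Big\|_\infty+\eta\max|s_\nu|,\\
\Big\|\re\sum s_\nu\widetilde B_\nu\Big\|_q&\le\Big\|\re\sum s_\nu B_\nu\Big\|_q+\eta\max|s_\nu|.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta$ be large, let $p$ be an odd prime that is large in terms of $\Theta$, and let $n$ be an integer that is large in terms of both. The symbol $o(1)$ refers to $\Theta\to\infty$.

\emph{Step 1: equalizing the coefficients.} Let $a_1,a_2,\dots$ be all the frequencies of the family $(A_\nu)$, and let $c_1,c_2,\dots$ be their nonzero coefficients. Choose positive integers $N_i=\Theta|c_i|^2+O(1)$, and do likewise for $(B_\nu)$. Since $\|A_\nu\|_2=\|B_\nu\|_2$, we can arrange that the integers attached to $A_\nu$ and those attached to $B_\nu$ have the same sum.

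The $a_i$ are primitive and pairwise non-parallel. So there are $u_i,u_i'\in\Z^d$ with
\[
a_i\cdot u_i=0,\qquad a_l\cdot u_i\ne0\quad(l\ne i),\qquad a_i\cdot u_i'=1.
\]
As $p$ is large, the numbers $a_l\cdot u_i$ with $l\ne i$ are nonzero modulo $p$, the $a_i$ are pairwise non-parallel modulo $p$, and $p>\max N_i$. Define $\phi_i:\F_p\to\R$ so that $2\pi\phi_i(g)$ is an argument of $Q_{N_i}(e(g/p))$, with $Q_{N_i}$ as in Lemma \ref{lem:kahane}.

Let $R$ be the larger of the numbers of frequencies in the two families. For any unused index $i\le R$, let $u_i$ be orthogonal to none of the $a_l$, and put $u_i'=0$ and $\phi_i=0$. On $G=\F_p^d\times\F_p^R\times\F_p^R$ define
\[
\iota_1(y,g,g')=\frac yp+\sum_{i\le R}\Big(\frac{g_ig_i'}p\,u_i+\phi_i(g_i)u_i'\Big)\in\T^d.
\]
Then
\[
c_le(a_l\cdot\iota_1)=e\Big(\frac{a_l\cdot y}p\Big)\,c_le(\phi_l(g_l))\prod_{i\ne l}e\Big(\frac{(a_l\cdot u_i)g_ig_i'}p+(a_l\cdot u_i')\phi_i(g_i)\Big).
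\]
Summing first over $g_i'$, we see that each factor in the product has $p^2$ Fourier coefficients, all of modulus $1/p$. By Lemma \ref{lem:kahane}, we may replace $c_le(\phi_l(g_l))$ by
\[
\frac{c_l}{|c_l|}\,\Theta^{-1/2}Q_{N_l}(e(g_l/p))
\]
with a uniform error $o(1)$. The expression then becomes a combination of $N_lp^{2R-2}$ characters of $G$, with all coefficients of modulus $\Theta^{-1/2}p^{1-R}$. The characters obtained as $l$ varies are pairwise non-parallel over $\F_p$, because their $y$-components are the $a_l$.

Treat $(B_\nu)$ in the same way, obtaining a map $\iota_1':G\to\T^d$. For each $\nu$ the two families give the same number of characters. Hence, for some $K\ge2$, there is a partition of $\{1,\dots,K\}$ into sets $\mathcal M_\nu$ such that, uniformly on $G$,
\[
A_\nu\circ\iota_1=\sum_{m\in\mathcal M_\nu}b_m\chi_m+o(1),\qquad B_\nu\circ\iota_1'=\sum_{m\in\mathcal M_\nu}b_m'\chi_m'+o(1).
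\]
Here $|b_m|=|b_m'|$, and each of the lists $(\chi_m)$ and $(\chi_m')$ consists of nontrivial characters with distinct kernels.

\emph{Step 2: identifying the frequencies.} Let $H=(\F_{p^n})^K$. Choose $\F_p$-linear surjections $\pi_m:\F_{p^n}\to\ker\chi_m$, and define $\iota_2:H\to G$ by
\[
\iota_2(h)=\sum_{m\le K}\pi_m(h_m^2).
\]
Then
\[
\chi_m(\iota_2(h))=\prod_{l\ne m}(\chi_m\circ\pi_l)(h_l^2).
\]
For $l\ne m$ the additive character $\chi_m\circ\pi_l$ is nontrivial. By the formula for the modulus of a quadratic Gauss sum, all Fourier coefficients of the corresponding factor have modulus $p^{-n/2}$. Subtract from each factor its mean, and call the new product $\chi_m^*$. It differs from $\chi_m\circ\iota_2$ by $O_K(p^{-n/2})$. Its Fourier coefficients have modulus $p^{-n(K-1)/2}$ on the set
\[
\Gamma_m=\{\gamma\in\widehat H:\gamma_m=0,\ \gamma_l\ne0\text{ for }l\ne m\},
\]
and they vanish elsewhere. The sets $\Gamma_m$ are disjoint, and they do not depend on the list $(\chi_m)$.

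Put $A_\nu^*=\sum_{m\in\mathcal M_\nu}b_m\chi_m^*$ and $\iota=\iota_1\circ\iota_2$. Define $B_\nu^*$ and $\iota'$ in the same way from the second family. There is then a single function $\tau^*$ of modulus $1$ on $\widehat H$ with
\begin{equation}\label{eq:star}
\widehat{B_\nu^*}=\tau^*\widehat{A_\nu^*},\qquad A_\nu^*=A_\nu\circ\iota+o(1),\qquad B_\nu^*=B_\nu\circ\iota'+o(1).
\end{equation}

A nontrivial character of $G$ is trivial on at most one of the kernels, so its composition with $\iota_2$ has mean at most $p^{-n/2}$ in modulus. Thus the law of $\iota_2$ is within $o(1)$ of uniform in total variation. The law of $\iota_1$ is invariant under translation by $p^{-1}\Z^d$. It follows that the law of $\iota$ tends weakly to Haar measure on $\T^d$, and so does that of $\iota'$.

Since $e(j(\nu)z)A_\nu(x)=A_\nu(x+z\one)$, and likewise for $B_\nu$, we conclude that the functions
\begin{equation}\label{eq:onTH}
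e(j(\nu)z)A_\nu^*(h),\qquad e(j(\nu)z)B_\nu^*(h)
\end{equation}
on $\T\times H$ satisfy (2) and (3) with $\eta/2$ in place of $\eta$, once $\Theta$ is large. The estimates are uniform for $\max|s_\nu|\le1$ by equicontinuity. Fix such a $\Theta$.

\emph{Step 3: returning to a torus.} Identify $H$ with $\F_p^{nK}$. Let $k_0$ be the convolution of $1_{[0,1/p]}$ with a Fej\'er kernel on $\T$, and put $k(y)=\prod_ik_0(y_i)$ on $\T^{nK}$. Then $k\ge0$ and $\sum_{h\in H}k(y-h/p)=1$. Apply Lemma \ref{lem:primitive} with $\Omega$ a single point, and put $\zeta_j(x)=\int e(jz)\,d\mu_x(z)$. Define
\[
\widetilde A_\nu(x,y)=\zeta_{j(\nu)}(x)\sum_{h\in H}A_\nu^*(h)k(y-h/p),
\]
and define $\widetilde B_\nu$ similarly. These have weight $j(\nu)$ with respect to $v_0=(\one,0)$.

The coefficient of $\widetilde A_\nu$ at $(a,b)$ is $|H|\,\widehat{\zeta_{j(\nu)}}(a)\,\widehat k(b)\,\widehat{A_\nu^*}(b\bmod p)$. So (1) follows from \eqref{eq:star}. The passage from \eqref{eq:onTH} to $\widetilde A_\nu$ and $\widetilde B_\nu$ is integration against probability measures on $\T\times H$ whose average over $(x,y)$ is Haar measure. By Jensen's inequality it increases no $L^q$ norm, which gives (3). Finally, (2) holds if the order of the Fej\'er kernel and the number of variables $x$ are large enough.
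\end{proof}

The last two lemmas concern the van der Corput transform. The first is the standard transform for a smooth weight (compare \cite[Chapter 5]{huxley}), written out for a logarithmic phase.

\begin{lem}\label{lem:vdc}
Fix $g\in C_c^\infty(0,\infty)$, $\lambda>0$, and $\alpha\in\{0,\frac12\}$, and put
\[
\tau_T(\lambda)=e\big(T\lambda(\log\lambda-1)-\tfrac18\big).
\]
Uniformly for $T\ge1$ and $|\theta|\le1$,
\begin{align*}
&\sum_{0<k\in\Z+\alpha}g(k/T)\,e\big(\lambda T\log(k/T)-k\theta\big)\\
&\quad=\sqrt T\,\tau_T(\lambda)\sum_{\substack{r\in\Z\\\xi=\theta+r>0}}e(\alpha r)\frac{\sqrt\lambda}\xi\,g\Big(\frac\lambda\xi\Big)e(-\lambda T\log\xi)+O(T^{-1/2}).
\end{align*}
\end{lem}

\begin{proof}
By Poisson summation, the left side equals
\[
\sum_{r\in\Z}e(\alpha r)\,T\int g(t)e\big(T(\lambda\log t-\xi t)\big)\,dt,\qquad\xi=\theta+r.
\]
Let $g$ be supported in $[t_0,t_1]$, with $t_0>0$. If $\xi\notin[\lambda/(2t_1),2\lambda/t_0]$, then $|\lambda/t-\xi|\gg1+|\xi|$ on the support. Two integrations by parts bound the integral by $O(T^{-2}(1+|\xi|)^{-2})$. For the boundedly many other $r$, the substitution $t=\lambda u/\xi$ turns the integral into
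\[
\frac\lambda\xi\,e\big(T\lambda\log(\lambda/\xi)\big)\int g(\lambda u/\xi)\,e\big(T\lambda(\log u-u)\big)\,du.
\]
By stationary phase at $u=1$, the last integral equals
\[
(T\lambda)^{-1/2}e(-T\lambda-\tfrac18)g(\lambda/\xi)+O(T^{-3/2}),
\]
uniformly in $\xi$.
\end{proof}

\begin{lem}\label{lem:kronecker}
Let $\mathcal A\subset\Z^d$ be a finite set of primitive vectors, and let $\mathcal K$ be the cone of those $v\in\R^d$ with $a\cdot v>0$ for all $a\in\mathcal A$. Almost every $v\in\mathcal K$ has the following property. For every $\eta>0$ and every function $\tau$ of modulus $1$ on $\mathcal A$, the real numbers $T$ with
\[
|\tau_T(a\cdot v)-\tau(a)|<\eta\qquad(a\in\mathcal A)
\]
meet every sufficiently long interval.
\end{lem}

\begin{proof}
Let $n_a$ be integers, not all zero. The function
\[
v\longmapsto\sum_an_a(a\cdot v)\big(\log(a\cdot v)-1\big)
\]
is real analytic on $\mathcal K$. Its Laplacian is $\sum n_a|a|^2/(a\cdot v)$, which is a nonzero rational function because the hyperplanes $a^\perp$ are distinct. So the function vanishes only on a null set. For almost every $v$, the numbers $(a\cdot v)(\log(a\cdot v)-1)$ are therefore linearly independent over $\mathbb Q$. By Kronecker's theorem, the linear flow with these velocities on $\T^{\mathcal A}$ is minimal. By compactness, it visits any nonempty open set with bounded gaps.
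\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{From polynomials to processes}

Suppose that $P_N\in\mathcal C_N$ and $\|P_N\|_q\le M\sqrt N$ along a sequence of $N$ tending to infinity. The function $R_N(\theta)=e(-(N-1)\theta/2)P_N(e(\theta))$ is real and has period $2$. With $U$ uniform on $[0,2]$, put
\[
f_N(s)=N^{-1/2}R_N(U+2s/N).
\]
This is a process with $\|f_N\|_q\le M$. Its spectral measure is uniform on the points $(2k+1-N)/N$, $0\le k<N$. In particular $\E|f_N(s)-f_N(s')|^2\le4\pi^2|s-s'|^2$, so the laws of the $f_N$ are tight on $C(\R)$. A subsequential limit $f$ is a process with $\|f\|_q\le M$. Since $q>2$, the products $f_N(0)f_N(s)$ are uniformly integrable, and so $f$ is flat. Therefore $\liminf c_q(N)\ge\kappa_q$.

It remains to take a flat process $f$ with $M=\|f\|_q<\infty$ and to prove that $\limsup r_q(N)\le M$.

\subsection{The choice of cells}

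Fix a small $\epsilon>0$. Let $X$ and $E$ be given by Proposition \ref{prop:X}, let $Y$ and $D$ be given by Proposition \ref{prop:Y}, and let $\Lambda$ be as in Lemma \ref{lem:period}. Note that $|D|\ge1-4\epsilon$. Fix an even function $W\in C_c^\infty(-\frac12,\frac12)$ with $0\le W\le1$ and $\int W^2\ge1-\epsilon$.

For $i=1,2,3$, let $D_i$ and $E_i$ be the closed neighborhoods of $D$ and $E$ of radius $i\rho$. We fix $\rho>0$ so small that $D_3\subset(0,1)$, $E_3\subset(0,\infty)$, and $\pm E_3$ still maps injectively to $\T$. Then $|E_3|\le\frac12$.

Choose $L$ so large that, for every $S\ge L\min(D_3\cup E_3)$,
\begin{equation}\label{eq:L}
\frac\Lambda S\le\rho,\qquad\#(\Z\cap SE_3)\le\frac{(1+\epsilon)S}2,\qquad\#(\Z\cap SD_3)\le(1+\epsilon)S.
\end{equation}
Put $j_0=L\max E_3$.

Now let $\eta>0$ be small in terms of everything chosen so far. By Dirichlet's approximation theorem, there are $0<\delta\le\eta$ and integers $n_j$ with
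\begin{equation}\label{eq:dirichlet}
|\delta^{-1}\log(j/L)-n_j|\le\eta\qquad(1\le j\le j_0).
\end{equation}
For integers $I$ and $J$, put $t_I=\exp(I\delta)$ and $\xi_J=\exp(J\delta)$. We use only those $I$ with $t_I\in D_2$ and those $J$ with $\xi_J\in E_2$. Let $\mathcal V$ be the set of triples
\[
\nu=(I,J,j),\qquad1\le j\le j_0,\qquad I+J=n_j,
\]
and put $j(\nu)=j$. Write $\mathcal V_I$ and $\mathcal V^J$ for the triples with a given first or second entry. In either set, a triple is determined by $j$.

For $\nu\in\mathcal V$ we have $j/L=t_I\xi_J(1+O(\eta\delta))$. Since $\eta$ is small,
\begin{equation}\label{eq:rows}
\begin{aligned}
\Z\cap Lt_IE_1&\subset j(\mathcal V_I)\subset Lt_IE_3,\\
\Z\cap L\xi_JD_1&\subset j(\mathcal V^J)\subset L\xi_JD_3.
\end{aligned}
\end{equation}

\subsection{Matching the second moments}

Fix $I$, and apply Lemma \ref{lem:period} to $X$ with $S=Lt_I$ and $\alpha=0$. By \eqref{eq:L} and \eqref{eq:rows}, the result has the form
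\[
G(z)=2\re\sum_{j\in j(\mathcal V_I)}c_je(jz).
\]
The deficits $\Delta_j=1/(Lt_I)-\E|c_j|^2$ are non-negative. Their sum $\Delta$ is at most $\frac12(1+\epsilon)-\frac12(1-\epsilon)^2\le2\epsilon$. If $\Delta>0$, add to $G$ the independent term $\pm2\sqrt\Delta\cos2\pi jz$, where the sign is uniformly random and $j$ is chosen with probability $\Delta_j/\Delta$. We now have $\E|c_j|^2=1/(Lt_I)$ for every $j\in j(\mathcal V_I)$, and $\|G\|_\infty<1+4\sqrt\epsilon$.

Replace the $c_j$ by their conditional expectations on a sufficiently fine finite partition. Then apply Lemma \ref{lem:primitive}, with $d$ large, to the functions $c_je(jz)$. Neither operation increases an $L^q$ norm, and the $L^2$ norms of these finitely many functions change as little as we please. After normalizing, we obtain trigonometric polynomials $A_\nu$, $\nu\in\mathcal V_I$, of weight $j(\nu)$ and $L^2$ norm $1$, with
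\begin{equation}\label{eq:A}
\Big\|\frac2{\sqrt{Lt_I}}\re\sum_{\nu\in\mathcal V_I}A_\nu\Big\|_\infty<1+4\sqrt\epsilon.
\end{equation}

For each $J$ we do the same with $Y$ and $S=L\xi_J$. This time we raise the second moments to $1/(2L\xi_J)$, and the total deficit is at most $\frac12(1+\epsilon)-\frac12(1-\epsilon)(1-4\epsilon)\le3\epsilon$. We obtain $B_\nu$, $\nu\in\mathcal V^J$, of weight $j(\nu)$ and $L^2$ norm $1$, with
\begin{equation}\label{eq:B}
\Big\|\sqrt{\frac2{L\xi_J}}\re\sum_{\nu\in\mathcal V^J}B_\nu\Big\|_q<M+4\sqrt\epsilon.
\end{equation}

Use disjoint sets of variables for different $I$, and likewise for different $J$. After adding unused variables, the two families satisfy the hypotheses of Proposition \ref{prop:match}. We apply it with a sufficiently small error and drop the tildes. Thus $A_\nu$ and $B_\nu$ now have weight $j(\nu)$ with respect to a vector $v_0$, they still satisfy \eqref{eq:A} and \eqref{eq:B}, and
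\begin{equation}\label{eq:tau}
\widehat{B_\nu}=\tau\widehat{A_\nu},\qquad\|A_\nu\|_2^2\ge1-\epsilon.
\end{equation}
Translating the function in \eqref{eq:B} by $sv_0$ and integrating against $e(-j(\nu)s)$ over $s\in\T$ isolates $B_\nu$. Hence $\|B_\nu\|_q$ is bounded independently of $\eta$.

\subsection{The coefficients and their transform}

For $\nu=(I,J,j)$, put
\[
g_\nu(t)=\frac2{\sqrt{Lt_I}}\,W\Big(\frac{\log t}\delta-I\Big),\qquad w_\nu(\xi,\lambda)=\frac{\sqrt\lambda}{\sqrt2\,\xi}\,g_\nu\Big(\frac\lambda\xi\Big).
\]
For a real vector $v$ near $v_0/L$, define
\begin{align*}
\Phi(t,x)&=\re\sum_\nu g_\nu(t)A_\nu(x),\\
\Psi(\xi,x)&=\re\sum_\nu\sum_aw_\nu(\xi,a\cdot v)\widehat{B_\nu}(a)e(a\cdot x).
\end{align*}
The windows belonging to different $I$ have disjoint supports. So $|\Phi|\le1+4\sqrt\epsilon$ by \eqref{eq:A}, and $\Phi$ vanishes unless $t\in D_3$.

Suppose first that $v=v_0/L$. Then $a\cdot v=j/L$ for each frequency $a$ of $B_\nu$, and \eqref{eq:dirichlet} gives
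\[
w_\nu(\xi,j/L)=\sqrt{\frac2{L\xi_J}}\,W\Big(\frac{\log\xi}\delta-J\Big)+O(\eta),
\]
with an implied constant independent of $\eta$. The left side and the main term both vanish unless $|\delta^{-1}\log\xi-J|<\frac12$. Thus, for each $\xi$, at most one $J$ and at most $j_0$ triples contribute. By \eqref{eq:B} and the bound on $\|B_\nu\|_q$, for small $\eta$ we have
\begin{equation}\label{eq:Psi}
\sup_\xi\|\Psi(\xi,\cdot)\|_q<M+5\sqrt\epsilon,
\end{equation}
and all the weights $w_\nu(\xi,a\cdot v)$ vanish unless $\xi\in E_3$.

Both statements persist for $v$ close enough to $v_0/L$. Fix such a $v$ whose coordinates are linearly independent over $\mathbb Q$, and which satisfies Lemma \ref{lem:kronecker} for the set of all frequencies of the $A_\nu$.

Let $N$ be large. Put $\alpha=0$ if $N$ is odd and $\alpha=\frac12$ if $N$ is even. By Lemma \ref{lem:kronecker}, we can choose $T\le N/2$ with $T=N/2-O(1)$ such that all the numbers $\tau_T(a\cdot v)$ approximate $\tau(a)$ to any accuracy fixed in advance. For $k\in\Z+\alpha$ with $0<k<N/2$, define
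\[
b_k=\Phi\big(k/T,\ Tv\log(k/T)\big),
\]
and put
\[
C(\theta)=\sqrt{\frac2T}\sum_kb_k\cos2\pi k\theta\qquad(|\theta|\le\tfrac12).
\]

Expand each $A_\nu$ in its Fourier series, write the cosine as $\frac12(e(k\theta)+e(-k\theta))$, and apply Lemma \ref{lem:vdc} to each term. Up to $o(1)$, this expresses $C(\theta)$ as a sum, over positive $\xi\equiv\theta$ and positive $\xi\equiv-\theta\pmod1$, of the quantities
\[
\pm\re\sum_\nu\sum_aw_\nu(\xi,a\cdot v)\,\tau_T(a\cdot v)\widehat{A_\nu}(a)\,e\big(-T(a\cdot v)\log\xi\big).
\]
Only $\xi\in E_3$ contribute. Since $\pm E_3$ maps injectively to $\T$, there is at most one such term for each $\theta$. By \eqref{eq:tau} and the choice of $T$,
\[
|C(\theta)|\le|\Psi(\xi,-Tv\log\xi)|+\epsilon+o(1)
\]
uniformly in $\theta$, where the first term is omitted if there is no such $\xi$.

For $q<\infty$, we have
\[
2\int_{E_3}|\Psi(\xi,-Tv\log\xi)|^q\,d\xi\longrightarrow2\int_{E_3}\|\Psi(\xi,\cdot)\|_q^q\,d\xi.
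\]
To see this, approximate $|\Psi|^q$ uniformly by a trigonometric polynomial in $x$ and use the Riemann--Lebesgue lemma, noting that $a\cdot v\ne0$ for every nonzero integer vector $a$. Since $2|E_3|\le1$, \eqref{eq:Psi} gives
\begin{equation}\label{eq:C}
\|C\|_q\le M+6\sqrt\epsilon+o(1).
\end{equation}
For $q=\infty$, this follows directly from \eqref{eq:Psi}.

\subsection{Rounding to signs}

The function $\Phi^2$ is a trigonometric polynomial in $x$ with coefficients in $C_c^\infty(0,1)$. By Lemma \ref{lem:vdc}, each of its nonzero frequencies contributes $O(\sqrt T)$ to $\sum b_k^2$. Hence $T^{-1}\sum b_k^2$ tends to
\[
\iint\Phi^2\,dx\,dt=\sum_I\int W\Big(\frac{\log t}\delta-I\Big)^2dt\cdot\frac2{Lt_I}\sum_{\nu\in\mathcal V_I}\|A_\nu\|_2^2.
\]
The non-negativity of the deficits shows that $2\,\#\mathcal V_I/(Lt_I)\ge(1-\epsilon)^2$. Also, the cells $|\delta^{-1}\log t-I|\le\frac12$ cover $D$. So the limit is at least $e^{-\delta}(1-\epsilon)^4|D|\ge1-9\epsilon$.

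The $\lfloor N/2\rfloor$ numbers $x_k=b_k/(1+4\sqrt\epsilon)$ therefore lie in $[-1,1]$, and for large $N$ they satisfy
\[
\sum_k(1-|x_k|)\le\sum_k(1-x_k^2)\ll\sqrt\epsilon\,N
\]
with an absolute implied constant. Lemma \ref{lem:round} provides signs $\varepsilon_k$ with
\[
\max_\theta\Big|\sum_k(\varepsilon_k-x_k)\cos2\pi k\theta\Big|\ll\epsilon^{1/5}\sqrt N.
\]
Let $P\in\mathcal R_N$ have coefficient $\varepsilon_k$ at the exponents $(N-1)/2\pm k$, and central coefficient $1$ if $N$ is odd. Then
\[
|P(e(\theta))|\le1+2\Big|\sum_k\varepsilon_k\cos2\pi k\theta\Big|\le\sqrt{2T}\,|C(\theta)|+O(\epsilon^{1/5}\sqrt N).
\]
By \eqref{eq:C}, $\limsup r_q(N)\le M+O(\epsilon^{1/5})$. Letting $\epsilon\to0$ proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:upper}}

A slowly oscillating sine wave leaves room in the spectrum for its third and fifth harmonics, and these can be used to flatten it. Let
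\begin{gather*}
g_1(x)=\sin x,\qquad g_2(x)=\sin x+a\sin3x,\\
g_3(x)=\sin x+b\sin3x+c\sin5x,
\end{gather*}
with $a,b,c\in[0,\frac13]$. Put $f_i(s)=g_i(2\pi(\omega_is+U))/\|g_i\|_2$, where the norms are averages over a period and $U$ is uniform on $[0,1]$ and independent of $\omega_i$. We take $\omega_2$ uniform on $[\frac15,\frac13]$ and $\omega_3$ uniform on $[0,\frac15]$. Let $\sigma_i$ be the image of the spectral measure of $f_i$ under $t\mapsto|t|$. Define
\[
u=\Big(1+\frac{b^2}3+\frac{c^2}5\Big)^{-1},\qquad p_2=\frac{2u}{15}(1+a^2),\qquad p_3=\frac u5(1+b^2+c^2),
\]
and $p_1=1-p_2-p_3$. The measure $p_2\sigma_2+p_3\sigma_3$ has density
\[
u\Big(1_{[0,1/3]}+\frac{b^2}31_{[0,3/5]}+\frac{a^2}31_{[3/5,1]}+\frac{c^2}51_{[0,1]}\Big)\le1.
\]
We can therefore choose the law of $\omega_1$ so that $\sum p_i\sigma_i$ is Lebesgue measure on $[0,1]$.

Put $C_i=\|g_i\|_q^2/\|g_i\|_2^2$ and $C=\sum p_iC_i$. Let $f$ equal $\sqrt{C/C_i}\,f_i$ with probability $p_iC_i/C$. Then $f$ is flat and $\|f\|_q^2=C$. Hence
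\begin{equation}\label{eq:mix}
\kappa_q^2\le p_1C_1+p_2C_2+p_3C_3.
\end{equation}

\subsection{Case 1: $q=\infty$}

Take $(a,b,c)=(\frac16,\frac14,\frac1{12})$, and write $y=\sin x$. Then $g_2=\frac32y-\frac23y^3$ has maximum modulus $\sqrt3/2$. Also $6g_3=13y-16y^3+8y^5$, which is non-negative on $[0,1]$, and
\[
5-6g_3=(1-y)\big(5-8y(1-y)(1+y)^2\big).
\]
The maximum of $y(1-y)(1+y)^2$ on $[0,1]$ occurs at $y=(1+\sqrt{17})/8$ and is less than $0.62$. So $\|g_3\|_\infty=5/6$. We find
\[
(C_1,C_2,C_3)=\Big(2,\frac{54}{37},\frac{100}{77}\Big),\qquad(p_1,p_2,p_3)=\frac{(725,148,231)}{1104},
\]
and \eqref{eq:mix} gives $\kappa_\infty^2\le983/552$.

\subsection{Case 2: $q=4$}

Take $(a,b,c)=(\frac13,\frac13,\frac16)$. Then
\begin{align*}
(3g_2)^2&=5-\tfrac32\cos2x-3\cos4x-\tfrac12\cos6x,\\
(6g_3)^2&=\tfrac{41}2-4\cos2x-6\cos4x-8\cos6x-2\cos8x-\tfrac12\cos10x.
\end{align*}
Hence
\[
(C_1^2,C_2^2,C_3^2)=\Big(\frac32,\frac{123}{100},\frac{3843}{3362}\Big),\qquad(p_1,p_2,p_3)=\frac{(360,80,123)}{563}.
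\]
Now \eqref{eq:mix} gives $\kappa_4^2<1.1744$, and so $\kappa_4^4<1.38$.

\section{Proof of Theorem \ref{thm:lower}}

Let $f$ be a flat process.

\subsection{Case 1: $q=\infty$}

Suppose that $|f|\le M$. Let $u(t)=\frac52-t^2$ on $[-1,1]$ and $u(t)=0$ elsewhere, and put $\varphi=\widehat u^{\,2}$. Then $0\le\varphi(s)\ll(1+s^2)^{-1}$, and $\widehat\varphi=u*u$ vanishes outside $(-2,2)$. By \eqref{eq:spectral}, the random variables $Z_l=\int f(s)\varphi(s)e(-ls)\,ds$ satisfy
\[
\E|Z_l|^2=\frac12\int_{-1}^1(u*u)(l-t)^2\,dt.
\]
Thus $\E|Z_1|^2=\frac14\|u*u\|_2^2$, and almost surely $Z_l=0$ for all integers $l$ with $|l|\ge3$. Poisson summation gives, for every $x$,
\[
\sum_{k\in\Z}(-1)^k(f\varphi)(x+k/2)=4\re\big(Z_1e(x)\big),\qquad\sum_{k\in\Z}\varphi(x+k/2)=2\|u\|_2^2.
\]
It follows that $2|Z_1|\le M\|u\|_2^2$, and therefore
\[
M^2\ge\|u*u\|_2^2/\|u\|_2^4.
\]
(With $u$ constant this is the classical argument through the Bernstein--Szeg\H o inequality, and it gives $4/3$. The problem of maximizing the quotient was studied in \cite{grr}.) For $0\le y\le1$ we compute
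\[
(u*u)(2-2y)=\tfrac92y+12y^2-\tfrac83y^3-\tfrac{16}3y^4+\tfrac{16}{15}y^5.
\]
So $\|u\|_2^2=287/30$ and $\|u*u\|_2^2=125.738\ldots$, which gives $M^2>1.3738$.

\subsection{Case 2: $q=4$}

Suppose that $\gamma=\|f\|_4^4$ is finite, and put $g(s)=f(s/2\pi)$. By \eqref{eq:spectral}, $g$ equals its convolution with a suitable Schwartz function. So $g$ is a smooth function with values in $L^4$, and $\E g'^2=-\E gg''=\frac13$.

Realize $g$ on its path space. Translation acts on $L^2$ of this space as a unitary group, which we write as $\exp(2is\mathsf D)$ with $\mathsf D$ self-adjoint. Put $\mathsf Y=|\mathsf D|$, so that $\mathsf Y^2$ acts as $-\frac14\,d^2/ds^2$. Evaluating at $s=0$, define the mean zero random variables
\[
h=g^2-1,\qquad m=\tfrac12(g'^2-gg'')-\tfrac13.
\]
Then $\|h\|_2^2=\gamma-1$, $\|\mathsf Yh\|_2^2=\E g^2g'^2$, and $\mathsf Y^2h=-\frac12(g'^2+gg'')$. By stationarity, the derivatives of $g^3g'$ and $gg'^3$ have mean zero. Hence
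\[
\E g^3g''=-3\E g^2g'^2,\qquad\E gg'^2g''=-\tfrac13\E g'^4.
\]
Expanding and using these two relations, we obtain
\begin{align}
\tfrac13&=2\|\mathsf Yh\|_2^2-\langle h,m\rangle,\label{eq:id1}\\
\tfrac19&=2\|\mathsf Y^2h\|_2^2-\langle\mathsf Y^2h,m\rangle-\|m\|_2^2.\label{eq:id2}
\end{align}

Let $\mu$ be the spectral measure of the vector $m$ for the operator $\mathsf Y$. We claim that
\begin{equation}\label{eq:tail}
\mu\big((y,\infty)\big)\le\gamma(1-y)^4\qquad(0\le y\le1).
\end{equation}
Put $b(a)=g(a)g(-a)$. Then $\|b(a)\|_2\le\sqrt\gamma$ and $b''(0)=-4(m+\frac13)$. The function
\[
\exp(2is\mathsf D)b(a)=g(s+a)g(s-a)
\]
of $(s,a)$ has its angular frequencies in the square $|\eta_1|+|\eta_2|\le2$, because those of $g$ lie in $[-1,1]$. In particular, $h$ and $m$ lie in the spectral subspace $\mathsf Y\le1$.

Let $0\le\chi\le1$ be smooth and compactly supported in $(y,\infty)$. Applying $\chi(\mathsf Y)$ is a convolution in $s$ that retains only frequencies $|\eta_1|>2y$. So $a\mapsto\chi(\mathsf Y)b(a)$ has angular frequencies at most $2(1-y)$ in modulus, and its norm is at most $\sqrt\gamma$. Bernstein's inequality, applied to its inner products with unit vectors, gives
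\[
4\|\chi(\mathsf Y)m\|_2=\|\chi(\mathsf Y)b''(0)\|_2\le4(1-y)^2\sqrt\gamma.
\]
Letting $\chi$ increase to $1_{(y,\infty)}$ proves \eqref{eq:tail}. In particular, $\mu$ is carried by $[0,1)$.

Add $\frac19$ of \eqref{eq:id2} to \eqref{eq:id1}. This gives
\[
\tfrac{28}{81}=\big\langle h,(2\mathsf Y^2+\tfrac29\mathsf Y^4)h\big\rangle-\big\langle h,(1+\tfrac19\mathsf Y^2)m\big\rangle-\tfrac19\|m\|_2^2.
\]
The first term is at most $\frac94\langle h,\mathsf Y^2h\rangle$. By Cauchy--Schwarz and the inequality $xx'\le\frac94x^2+\frac19x'^2$, the second is at most
\[
\frac94\langle h,(1-\mathsf Y^2)h\rangle+\frac19\int\frac{(1+y^2/9)^2}{1-y^2}\,d\mu(y)
\]
in modulus. Since $(1+y^2/9)^2-(1-y^2)\le\frac{100}{81}y^2$ on $[0,1]$, we conclude that
\[
\frac{28}{81}\le\frac94(\gamma-1)+\frac{100}{729}\int\frac{y^2}{1-y^2}\,d\mu(y).
\]
The last integrand is increasing and vanishes at $0$. By \eqref{eq:tail}, the integral is at most
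\[
\gamma\int_0^1\frac{y^2}{1-y^2}\cdot4(1-y)^3\,dy=(16\log2-11)\gamma.
\]
Therefore
\[
\gamma\ge\frac{\frac94+\frac{28}{81}}{\frac94+\frac{100}{729}(16\log2-11)}=1.14731\ldots,
\]
and Theorem \ref{thm:lower} is proved.

\section{Further questions}

What are the numerical values of $\kappa_\infty$ and $\kappa_4$? The processes used for Theorem \ref{thm:upper} have at most three harmonics on each path, and we have not tried to optimize them. Is an extremal process a mixture of periodic waves?

Our use of Kronecker's theorem gives no useful estimate for $N$. How quickly do $c_q(N)$ and $r_q(N)$ approach their limit? Is there an explicit sequence of reciprocal Littlewood polynomials whose maximum modulus is at most $(\sqrt2-c)\sqrt N$ for some fixed $c>0$?

\begin{thebibliography}{99}

\bibitem{bb} E. Bombieri and J. Bourgain, \emph{On Kahane's ultraflat polynomials}, J. Eur. Math. Soc. \textbf{11} (2009), 627--703.

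\bibitem{boyd} S. Boyd, \emph{Multitone signals with low crest factor}, IEEE Trans. Circuits and Systems \textbf{33} (1986), 1018--1022.

\bibitem{erdelyi} T. Erd\'elyi, \emph{Flatness of conjugate reciprocal unimodular polynomials}, J. Math. Anal. Appl. \textbf{432} (2015), 699--714.

\bibitem{erdos} P. Erd\H os, \emph{An inequality for the maximum of trigonometric polynomials}, Ann. Polon. Math. \textbf{12} (1962), 151--154.

\bibitem{fss} M. L. Fredman, B. Saffari, and B. Smith, \emph{Polyn\^omes r\'eciproques: conjecture d'Erd\H os en norme $L^4$, taille des autocorr\'elations et inexistence des codes de Barker}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{308} (1989), 461--464.

\bibitem{grr} A. Garsia, E. Rodemich, and H. Rumsey, \emph{On some extremal positive definite functions}, J. Math. Mech. \textbf{18} (1969), 805--834.

\bibitem{gspk} P. Guillaume, J. Schoukens, R. Pintelon, and I. Koll\'ar, \emph{Crest-factor minimization using nonlinear Chebyshev approximation methods}, IEEE Trans. Instrum. Meas. \textbf{40} (1991), 982--989.

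\bibitem{huxley} M. N. Huxley, \emph{Area, lattice points, and exponential sums}, Oxford University Press, 1996.

\bibitem{kahane} J.-P. Kahane, \emph{Sur les polyn\^omes \`a coefficients unimodulaires}, Bull. London Math. Soc. \textbf{12} (1980), 321--342.

\bibitem{littlewood} J. E. Littlewood, \emph{On the mean values of certain trigonometrical polynomials}, J. London Math. Soc. \textbf{36} (1961), 307--334.

\bibitem{openai1} OpenAI, \emph{Asymptotically minimal maxima of real Littlewood polynomials}, preprint, September 23, 2026, \url{github.com/openai/math}.

\bibitem{openai2} OpenAI, \emph{Ultraflat real Littlewood polynomials}, preprint, October 5, 2026, \url{github.com/openai/math}.

\bibitem{prikhodko} A. A. Prikhod'ko, \emph{Littlewood polynomials and applications of them in the spectral theory of dynamical systems}, Sb. Math. \textbf{204} (2013), 910--935.

\end{thebibliography}

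\end{document}
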